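\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\A}{\mathscr{A}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rt}{rt}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Primitive digraphs\\ and their fastest synchronizing colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the hybrid \v{C}ern\'y--Road Coloring conjecture: every primitive digraph with $n\ge2$ vertices and constant out-degree has a coloring with a reset word of length at most $n^2-3n+3$. For $n\ge4$, length $n^2-3n+1$ suffices unless the digraph is, up to edge multiplicities, one of the two digraphs with the largest exponents.
\end{abstract}

\section{Background and the plan of the paper}

This paper answers a question about the speed of synchronization that can be achieved by a good choice of a road coloring. An \emph{automaton} $\A$ consists of a finite state set $Q$ and a finite alphabet $\Sigma$ whose letters act on $Q$ as total maps. We write $qw$ for the image of a state $q$ under a word $w$, and $Sw$ and $Sw^{-1}$ for the image and the preimage of a set $S\subseteq Q$. A word $w$ \emph{merges} $S$ if $|Sw|=1$. A word that merges $Q$ is a \emph{reset word}. An automaton with such a word is \emph{synchronizing}, and the least length of its reset words is its \emph{reset threshold} $\rt(\A)$.

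The \v{C}ern\'y conjecture, which originates in~\cite{Ce64}, asserts that $\rt(\A)\le(n-1)^2$ for every synchronizing automaton with $n$ states. It is open, and the best general bound is Shitov's $0.1654n^3+o(n^3)$~\cite{Sh19}; see~\cite{Sz26} for a recent survey.

Now suppose that only the transition digraph is given, and we may choose the labels. Our digraphs may have loops and parallel edges. A digraph is \emph{out-regular} if all its vertices have the same out-degree $k$. A \emph{coloring} labels the edges leaving each vertex bijectively by the letters of a $k$-letter alphabet, and so turns the digraph into an automaton. A digraph is \emph{primitive} if it is strongly connected and the lengths of its cycles have greatest common divisor~1. Confirming a conjecture of Adler, Goodwyn, and Weiss~\cite{AGW}, Trahtman~\cite{Tr09} proved that every primitive out-regular digraph $G$ has a synchronizing coloring. Let $\rt(G)$ be the least reset threshold of such a coloring.

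How large can $\rt(G)$ be if $G$ has $n$ vertices? This is Volkov's hybrid \v{C}ern\'y--Road Coloring problem. Ananichev, Gusev, and Volkov~\cite{AGV} showed that the Wielandt digraph $W_n$ requires length $n^2-3n+3$. They conjectured that no primitive digraph requires more, and that $W_n$ is the only extremal digraph for $n>3$ \cite[Conjecture~2]{AGV}. They also suggested that the next value, $n^2-3n+2$, is attained by a single digraph $D_n$.

Quadratic bounds have been obtained under additional hypotheses. Kari~\cite{Ka03} proved the bound $n^2-3n+3$ for Eulerian digraphs. Carpi and D'Alessandro~\cite{CD13} obtained a bound with leading term $2n^2$ for digraphs with a Hamiltonian path. Steinberg~\cite{St11}, using a coloring due to O'Brien~\cite{OB81}, obtained $(n-1)^2$ for digraphs that have no parallel edges and contain a cycle of prime length less than $n$. Recently Zhu~\cite{Zh26} proved the \v{C}ern\'y conjecture for \emph{one-cluster} automata, that is, automata in which some letter has only one cycle. However, Trahtman's construction need not produce such a letter. To the best of our knowledge, the only bound available for arbitrary primitive out-regular digraphs has been the cubic one.

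We prove the conjecture for every out-degree and all edge multiplicities, together with the assertions about $W_n$ and $D_n$ (Theorem~\ref{main}).

In Section~2 we recall the tools of road coloring and show that the spanning subgraph in Trahtman's argument can be chosen with only one cycle. In Section~3 we estimate the lengths of merging words in one-cluster automata that need not be synchronizing. The main theorem is stated and proved in Section~4. In Section~5 we discuss its scope and a question that remains open.

\section{Colorings, stable pairs, and frames}

Paths and cycles are directed and have no repeated vertices. We often identify them with their vertex sets.

A \emph{congruence} of an automaton is an equivalence $\rho$ on $Q$ preserved by all letters. The letters then act on the $\rho$-classes, which gives the \emph{quotient automaton}. If we start with a coloring of a primitive digraph $G$, then the digraph $G/\rho$ of the quotient is out-regular and primitive, since walks project to walks of the same length. The following is the lifting argument of Culik, Karhum\"aki, and Kari~\cite{CKK} with the lengths recorded.

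\begin{lemma}\label{lift}
Let $\rho$ be a congruence of a coloring $\A$ of a primitive digraph $G$. If each $\rho$-class can be merged in $\A$ by a word of length at most $L$, then $\rt(G)\le\rt(G/\rho)+L$.
\end{lemma}

\begin{proof}
An optimal coloring of $G/\rho$ is obtained from the quotient automaton by applying, at each class $K$, a permutation $\lambda_K$ of $\Sigma$ to the labels of the outgoing edges. Recolor $G$ by applying $\lambda_K$ at every vertex of $K$. Then $\rho$ remains a congruence, and some word of length $\rt(G/\rho)$ sends all vertices into one class $K_0$. Let $b_1\cdots b_j$, where $j\le L$, merge $K_0$ in $\A$, and let $K_i$ be the class containing the image of $K_0$ under $b_1\cdots b_i$ in $\A$. In the new coloring, the word $\lambda_{K_0}(b_1)\cdots\lambda_{K_{j-1}}(b_j)$ moves the vertices of $K_0$ along the same edges, so it merges $K_0$.
\end{proof}

States $p,q$ form a \emph{stable pair}, written $p\sim q$, if for every word $u$ there is a word $v$ with $puv=quv$. The relation $\sim$ is a congruence~\cite{CKK}. Its classes are the \emph{stability classes}.

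A \emph{frame} of a digraph with $n$ vertices is a spanning subgraph that has exactly one edge leaving each vertex and exactly one cycle. From any vertex, the frame leads to this cycle. The first cycle vertex reached is the \emph{root} of the vertex, and the number of steps made is its \emph{level}. The largest level is the \emph{height} of the frame. If the cycle has length $m$, the height $\ell$ is at most $n-m$.

A frame is \emph{peaked} if $\ell\ge1$ and all vertices of level $\ell$ have the same root. It is a \emph{lasso} if $\ell=n-m\ge1$, that is, if the vertices off the cycle form a single path, called the \emph{tail}. Every lasso is peaked. To \emph{insert} an edge into a frame means to substitute it for the edge of the frame that starts at the same vertex.

The next lemma is due to Trahtman~\cite{Tr09}. We include the proof because we need to know where the stable pair lies.

\begin{lemma}\label{stable}
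If the edges labelled $a$ in a strongly connected automaton form a peaked frame with cycle $C$, then $p\sim q$ for some $p\notin C$ and $q\in C$.
\end{lemma}

\begin{proof}
Choose a word $v$ with $|Qv|$ minimal. By strong connectivity, some image $X$ of $Qv$ contains a state of the largest level $\ell$. Every word is injective on $X$, while $a^\ell$ merges the states of level $\ell$, so $X$ contains only one such state. Hence $Xa^{\ell-1}=Y\cup\{p\}$ with $Y\subseteq C$ and $p$ of level~1. Applying $a^{|C|}$ gives $Y\cup\{q\}$ with $q\in C$. For every word $u$, the word $uv$ maps each of these two sets bijectively onto $Qv$. Thus both $puv$ and $quv$ equal the only element of $Qv\setminus Yuv$.
\end{proof}

A vertex is a \emph{bunch} if all edges leaving it have the same end. Two distinct bunches are \emph{twins} if this end is the same for both. In the absence of twins, Trahtman found a spanning subgraph of out-degree~1 whose vertices of largest level have a common root. His subgraph may have many cycles. We use edge exchanges similar to his, with a different extremal choice, to obtain a single cycle.

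\begin{prop}\label{frame}
Every primitive digraph with at least two vertices and without twins has a peaked frame.
\end{prop}

\begin{proof}
Suppose that there is no peaked frame. For a cycle $C$ and a vertex $r\in C$, let $T=T(C,r)$ be the set of vertices outside $C$ that have a path to $r$ meeting $C$ only at $r$. Let $U$ be the set of vertices outside $C\cup T$, and let $h$ be the largest number of vertices in a path within $U$. Choose $(C,r)$ so that the triple $(|T|,|C|,h)$ is lexicographically maximal. A primitive digraph with at least two vertices has a non-Hamiltonian cycle, so $T\ne\varnothing$.

No edge leads from $U$ to $T\cup\{r\}$. Moreover,
\begin{equation}\label{through}
\text{every cycle disjoint from $T$ contains $r$.}
\end{equation}
Indeed, if a cycle $C'$ avoids $T\cup\{r\}$ and a shortest path from $r$ to $C'$ ends at $r'$, then $T(C',r')\supseteq T\cup\{r\}$, contrary to our choice. In particular, $U$ contains no cycle.

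Choose an edge at each vertex of $T$ so that these edges form a tree directed towards $r$. If $U$ were empty, this tree and $C$ would form a peaked frame. So $h\ge1$. Let $u_h\to\dots\to u_1$ be any longest path in $U$. We claim that $u_1$ is a bunch.

Fix an edge $x\to u_h$ and take any edge $u_1\to c$. Since the path is longest and $U$ has no cycles, we have $x\notin U$ and $c\in C\setminus\{r\}$. Form a frame $F$ from the cycle $C$, the tree on $T$, the path $u_h\to\dots\to u_1\to c$, and arbitrary edges at the other vertices of $U$. The vertices of $U$ have levels at most $h$, and those of $T$ have the common root $r$. As $F$ is not peaked, its height is exactly $h$. Let $F'$ be the result of inserting $x\to u_h$ into $F$.

If $x\in T$, then $F'$ is a frame with cycle $C$ in which $x$ has level $h+1$. Every vertex of level greater than $h$ reaches $C$ through $x$ and has root $c$. Thus $F'$ is peaked, a contradiction.

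So $x\in C$. Now $F'$ is a frame whose cycle $C'$ goes from $x$ through $u_h,\dots,u_1$ to $c$ and returns to $x$ along $C$. By~\eqref{through} we have $r\in C'$; in particular, $c\ne x$. Let $x\to x_j\to\dots\to x_1\to c$, where $j\ge0$, be the part of $C$ from $x$ to $c$. Since $T(C',r)\supseteq T$, our choice gives $T(C',r)=T$ and $|C'|\le|C|$, that is, $j\ge h$. A vertex whose level in $F'$ exceeds $h$ must reach $C'$ through one of the $x_i$, so its root is $c$. If $j>h$, then $x_j$ is such a vertex and $F'$ is peaked. Therefore $j=h$. This determines $c$ from $x$, and the claim follows.

Finally, the pair $(C',r)$ has the same set $T$ and the same cycle length as $(C,r)$, and the path $x_h\to\dots\to x_1$ lies outside $C'\cup T$. Hence $(C',r)$ is also a maximal pair, and this path is a longest one for it. By the claim, $x_1$ is a bunch. Thus $u_1$ and $x_1$ are twins, a contradiction.
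\end{proof}

\section{Short words in one-cluster automata}

Throughout this section, $\A$ is an automaton with $n$ states in which the edges labelled $a$ form a frame of height $\ell$ with a cycle $C$ of length $m\ge2$. We identify each word with its transition matrix, acting on row vectors, and denote by $x$ the characteristic row vector of $C$. Thus $xa=x$.

As in~\cite{BBP,CD13,St11,Zh26}, we build merging words by enlarging preimages within $C$. The next lemma is a version of the key estimate of Zhu~\cite{Zh26} that does not assume synchronization. Sorting words by the number of letters other than $a$ goes back to Dubuc~\cite{Du98}, and the idea of summing over $m$ consecutive lengths is Zhu's. We obtain the required cancellation by applying the Cayley--Hamilton theorem to a perturbation of $a$.

\begin{lemma}\label{window}
Let $g\colon C\to\mathbb{R}$ have sum $0$, and put $\Phi(w)=\sum_{c\in C}g(cwa^\ell)$. If $\Phi$ is not identically zero, then $\Phi(w)>0$ for some word $w$ of length at most $n$.
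\end{lemma}

\begin{proof}
We have $\Phi(w)=xwy$, where $y$ is the column with entries $g(qa^\ell)$, $q\in Q$. Also $\Phi(aw)=\Phi(w)=\Phi(wa^m)$, and $\Phi$ vanishes on the powers of $a$. The \emph{weight} of a word is the number of occurrences in it of letters other than $a$. Let $i\ge1$ be the least weight of a word on which $\Phi$ is non-zero, and let $u$ be a shortest word of weight $i$ with $\Phi(u)\ne0$. Then $u$ does not start with $a$.

The vectors $xu'$, where $u'$ runs over the prefixes of $u$, are linearly independent. Otherwise, for some factorization $u=u'v$, the vector $xu'$ would be a linear combination of vectors $xu''$ with shorter prefixes $u''$. Then $\Phi(u)$ would be a linear combination of the numbers $\Phi(u''v)$, which all vanish by the choice of $u$. Hence $|u|<n$.

Let $\Omega_j$ be the set of words of length $j$ and weight $i$ that do not start with $a$, and put $\Omega=\Omega_{n-m+1}\cup\dots\cup\Omega_n$. Appending a suitable power of $a^m$ to $u$ gives a word in $\Omega$ on which $\Phi$ is non-zero. It therefore suffices to prove that
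\begin{equation}\label{zero}
\sum_{w\in\Omega}\Phi(w)=0.
\end{equation}

Put $E=\sum_{b\in\Sigma\setminus\{a\}}(b-a)$ and $P=a+\varepsilon E$ for real $\varepsilon$. The hyperplane $H$ of row vectors with sum $0$ contains $xE$ and is invariant under $P$. Let $\sum_{j=0}^{n-1}\psi_j(\varepsilon)z^j$ be the characteristic polynomial of $P$ on $H$. Its coefficients are polynomials in $\varepsilon$, and the Cayley--Hamilton theorem gives
\begin{equation}\label{CH}
\sum_{j=0}^{n-1}\psi_j(\varepsilon)\,xEP^jy=0.
\end{equation}
The characteristic polynomial of $a$ on the whole space is $z^{n-m}(z^m-1)$, so on $H$ it is $z^{n-m}+\dots+z^{n-1}$. Thus $\psi_j(0)$ equals 1 for $j\ge n-m$ and 0 otherwise.

The coefficient of $\varepsilon^e$ in $xEP^jy$ is a linear combination of values of $\Phi$ on words of weight at most $e+1$. It is zero for $e<i-1$. For $e=i-1$ only words of weight exactly $i$ contribute, and the coefficient is $\sum_{w\in\Omega_{j+1}}\Phi(w)$. Taking the coefficient of $\varepsilon^{i-1}$ in~\eqref{CH} yields~\eqref{zero}.
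\end{proof}

The non-empty intersections of the stability classes with $C$ will be called \emph{blocks}. The letter $a$ permutes the blocks cyclically, so they all have the same size. Let there be $\beta$ blocks of size $\tau$.

\begin{lemma}\label{extend}
For every non-empty proper subset $S$ of a block $B$, there are a block $B'$ and a word $v$ of length at most $n+\ell$ such that $|B'\cap Sv^{-1}|>|S|$.
\end{lemma}

\begin{proof}
Let $g$ be equal to $\tau-|S|$ on $S$, to $-|S|$ on $B\setminus S$, and to 0 on $C\setminus B$. Its sum is 0. Take a word $w$ with $|Qw|$ minimal. Appending a power of $a$, we may assume that $Cwa^\ell$ meets $B$. No two states of $Qwa^\ell$ can be merged, so $Cwa^\ell$ meets $B$ in exactly one state. Since $g$ is non-zero at that state, $\Phi(w)\ne0$.

By Lemma~\ref{window}, there is a word $v=w'a^\ell$ with $|w'|\le n$ and $\sum_{c\in C}g(cv)>0$. Then $\sum_{c\in B'}g(cv)>0$ for some block $B'$. The set $B'v$ lies in a single block, which must be $B$. Hence the last sum equals $\tau(|B'\cap Sv^{-1}|-|S|)$.
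\end{proof}

\begin{prop}\label{classes}
Every stability class of $\A$ can be merged by a word of length at most $\ell+\beta-1+(\tau-1)(n+\ell)$. If $\tau=1$, length $\ell$ suffices.
\end{prop}

\begin{proof}
The word $a^\ell$ sends each class into a block, which settles the case $\tau=1$. In general, start with a singleton and apply Lemma~\ref{extend} at most $\tau-1$ times. This gives a word of length at most $(\tau-1)(n+\ell)$ that merges some block. Each class is sent into this block by a word $a^{\ell+j}$ with $0\le j<\beta$.
\end{proof}

In particular, $\A$ is synchronizing if and only if $\beta=1$. In this case we need finer estimates. Identify $C$ with $\Z_m$ so that $ca=c+1$. For a fixed letter $b$, define a map $\pi\colon C\to C$ and a residue $\Delta\in\Z_m$ by
$$\pi(c)=cba^\ell,\qquad \Delta=\sum_{c\in C}\bigl(\pi(c)-c\bigr).$$
Part (a) below is Zhu's bound~\cite{Zh26}, proved earlier for prime $m$ in~\cite{St11}.

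\begin{prop}\label{sync}
Let $\A$ be synchronizing, and put $M=(m-1)(n-1)+m\ell$.

\emph{(a)} We have $\rt(\A)\le M$.

\emph{(b)} If $m\ge3$ and $\pi$ is not a permutation, then $\rt(\A)\le M-2(n-m)$.

\emph{(c)} If $\Delta\ne0$, then $\rt(\A)\le M-\frac m2(n-m)$.
\end{prop}

\begin{proof}
The row vectors that $a^\ell$ sends to multiples of $x$ form a space $V$ of dimension $n-m+1$. It contains $x$, but it does not contain $xw$ for a reset word $w$. Let $w$ be a shortest word with $xw\notin V$. The vectors $xw'$ for the proper prefixes $w'$ of $w$ lie in $V$, and they are linearly independent by the argument used in Lemma~\ref{window}. So $|w|\le n-m+1$. The word $wa^\ell$ does not permute $C$, and hence sends two states of $C$ to the same state $q\in C$.

Start with $S=\{q\}$ and repeatedly replace $S$ by a larger set $C\cap Sv^{-1}$ until $C$ is reached. We allow $n-m+1+\ell$ letters for the step from size~1. By Lemma~\ref{extend}, it is enough to allow $n+\ell$ letters for the step from each of the sizes $2,\dots,m-1$. Prefixing $a^\ell$ gives a reset word of length at most
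$$\ell+(n-m+1+\ell)+(m-2)(n+\ell)=M.$$

For $S\subseteq C$ and $0\le j<m$, let $N_j$ be the number of $c\in C$ with $\pi(c)+j\in S$. The average of the numbers $N_j$ is $|S|$. Call $S$ \emph{balanced} if they all equal $|S|$, and call a size $d\in\{1,\dots,m-1\}$ \emph{cheap} if no set of size $d$ is balanced. A set of cheap size can be enlarged by one of the words $ba^{\ell+j}$, of length at most $m+\ell$. If the size 1 is cheap, then $\pi$ is not a permutation, and we can take $w=b$ above. Thus every cheap size reduces the total allowance by $n-m$.

If $\pi$ is not a permutation, then neither singletons nor their complements are balanced. So the sizes $1$ and $m-1$ are cheap, which proves~(b).

If $S$ is balanced, then in $\Z_m$ we have
$$|S|\sum_jj=\sum_jjN_j=\sum_{c\in C}\sum_{z\in S}\bigl(z-\pi(c)\bigr)=-|S|\sum_{c\in C}\pi(c).$$
Since $\sum_jj=-\sum_{c\in C}c$ in $\Z_m$, this says that $|S|\Delta=0$. If $\Delta\ne0$, the solutions of $d\Delta=0$ form a proper subgroup of $\Z_m$. Hence at least $m/2$ sizes are cheap, which proves~(c).
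\end{proof}

\section{Reset thresholds of primitive digraphs}

\paragraph*{4.1. Overview.} The \emph{support} of a digraph is obtained by keeping one edge from each family of parallel edges. The digraph $W_n$ is the cycle $1\to2\to\dots\to n\to1$ with the additional edge $n\to2$. The digraph $D_n$ is $W_n$ with the further edge $n-1\to1$. Supports are considered up to isomorphism.

\begin{theorem}\label{main}
Let $G$ be a primitive out-regular digraph with $n\ge2$ vertices.

\emph{(a)} We have $\rt(G)\le n^2-3n+3$.

\emph{(b)} If $n\ge4$ and the support of $G$ is $W_n$ or $D_n$, then $\rt(G)$ equals $n^2-3n+3$ or $n^2-3n+2$, respectively.

\emph{(c)} If $n\ge4$ and the support of $G$ is neither $W_n$ nor $D_n$, then $\rt(G)\le n^2-3n+1$.
\end{theorem}

Part (b) follows from~\cite{AGV}. The \emph{exponent} of a primitive digraph is the least $t$ such that every ordered pair of vertices is joined by a walk of length $t$. The exponents of $W_n$ and $D_n$ are $(n-1)^2+1$ and $(n-1)^2$~\cite{DM64}. The reset threshold of any synchronizing coloring is at least the exponent minus $n-1$ \cite[Proposition~2]{AGV}, which gives the lower bounds. The two-letter automata $\mathscr W_n$ and $\mathscr D''_n$, whose supports are $W_n$ and $D_n$, attain these bounds \cite[Theorems~2 and~6]{AGV}. An out-regular digraph with one of these supports contains the digraph of the corresponding automaton, so the upper bounds hold too.

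In Subsection~4.2 we treat directly a family of digraphs that includes those in~(b). In Subsection~4.3 we start an induction on $n$ and reduce (a) and (c) to digraphs in which every peaked frame is a lasso. These digraphs are handled in Subsections~4.4 and~4.5.

\paragraph*{4.2. Digraphs with uniform chords.} In a digraph without loops, a \emph{chord} of a cycle is an edge from a vertex of the cycle to a vertex of the cycle other than its successor. The \emph{arc} of the chord is the part of the cycle from its start to its end, and the chord \emph{bypasses} the inner vertices of the arc. A digraph without loops is \emph{uniform} if it has a Hamiltonian cycle all of whose chords bypass the same number $h$ of vertices.

\begin{prop}\label{uniform}
If $G$ is a uniform primitive out-regular digraph with $n\ge3$ vertices, then $\rt(G)\le(n-2)(n-h)+1$. If $n\ge4$ and the support of $G$ is neither $W_n$ nor $D_n$, then $\rt(G)\le n^2-3n+1$.
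\end{prop}

\begin{proof}
We follow preimages of cyclic intervals, in the manner of Eppstein~\cite{Ep90}. Identify the vertices with $\Z_n$ so that the Hamiltonian cycle has the edges $i\to i+1$. The chords are $i\to i+1+h$ for $i$ in a non-empty set $I$, and we may assume $0\in I$. The length of every cycle is divisible by $\gcd(h,n)$, so $\gcd(h,n)=1$.

At the vertex 0, label a chord by $a$ and the cycle edge by $b$. At the other vertices of $I$, label a chord by $b$ and the cycle edge by $a$. Complete the coloring arbitrarily.

For $z\in\Z$ and $1\le d\le n$, consider the $d$-element set
$$S(z,d)=\{z+1+jh\mid 1\le j\le d\}\subseteq\Z_n.$$
Let $d<n$. Choose the letter $b$ if $z+dh\equiv0\pmod n$, and the letter $a$ otherwise. At the vertex $z+dh$ the chosen letter does not label a chord. It sends each vertex $z+jh$ to $z+1+jh$ or to $z+1+(j+1)h$. Hence the preimage of $S(z,d)$ under this letter is $S(z-1-h,d+1)$ if the letter labels a chord at $z$, and $S(z-1,d)$ otherwise. In the first case we call the step a \emph{jump}. Every step made at $z\equiv0$ is a jump, since then $z+dh\not\equiv0$.

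Start with $(z,d)=(0,1)$ and repeat this step as long as $d<n$. If $d$ reaches $n$, the chosen letters, read in reverse order, form a reset word. Say that a step from $z$ to $z'$ \emph{covers} the integers in $(z',z]$. A step covers at most one multiple of $n$, and only jumps can cover one. Suppose that the first $T$ steps include $J$ jumps, of which $J_0$ cover no multiple of $n$. These steps cover $(-T-Jh,0]$, so
\begin{equation}\label{count}
T+Jh\le n(J-J_0).
\end{equation}
Since $J\le n-1$, the process terminates. Applying~\eqref{count} to all steps but the last, for which $J=n-2$, gives the first assertion.

For $h\ge2$ and $n\ge4$ the second assertion follows, because $(n-2)^2+1\le n^2-3n+1$. Let $h=1$. As the support is neither $W_n$ nor $D_n$, the set $I$ contains two vertices that are not neighbors on the cycle. So we may assume that $0,u\in I$ with $2\le u\le n-2$. If $J_0\ge1$ for the whole process, then~\eqref{count} with $J=n-1$ gives $T\le n^2-3n+1$, as required.

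Suppose that $J_0=0$, so that all jumps are made at $z\equiv0$ or $z\equiv1$. A jump at $z\equiv1$ uses the letter $b$ and therefore requires $d=n-1$. Thus all jumps with $d\le n-2$ are made at $z\equiv0$. The value $d=n-u$ lies between 2 and $n-2$. It is therefore first reached with $z\equiv n-2$, and it is kept while $z$ runs through the residues $n-2,\dots,1,0$. But at $z\equiv u$ the chosen letter is $b$, and the step is a jump, a contradiction.
\end{proof}

\paragraph*{4.3. Reduction to lassos.} Put $f(n)=n^2-3n+3$. We prove (a) and (c) by induction on $n$.

If $G$ has a loop, label by $a$ a frame whose cycle is this loop. Then $a^{n-1}$ is a reset word, which suffices for both (a) and (c). This covers $n=2$. A primitive digraph with three vertices and no loops is uniform, and uniform digraphs are covered by Proposition~\ref{uniform}. So we assume that $n\ge4$ and that $G$ has no loops and is not uniform. It remains to prove that
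\begin{equation}\label{goal}
\rt(G)\le f(n)-2=(n-1)^2-n.
\end{equation}

If $G$ has twins, then identifying them is a congruence of any coloring, and one letter merges them. Lemma~\ref{lift} and the induction hypothesis give $\rt(G)\le f(n-1)+1\le f(n)-2$. So we assume that there are no twins. By Proposition~\ref{frame}, $G$ has a peaked frame.

Consider any coloring $\A$ in which the edges labelled $a$ form a peaked frame, and use the notation of Section~3. Suppose first that $\A$ is not synchronizing. Then $\beta\ge2$, and the number $n'$ of stability classes is at least 2. By Lemma~\ref{stable}, one of the classes meeting $C$ contains a state outside $C$. Hence
$$n-n'\ge\beta(\tau-1)+1\ge2\tau-1.$$
Let $L$ be the bound given by Proposition~\ref{classes}. If $\tau=1$, then
$$L=\ell\le n-2\le(2n-4)-2\le f(n)-f(n')-2.$$
If $\tau\ge2$, then $m=\beta\tau\ge\beta+2\ge4$, whence $\ell+\beta-1\le n-3$ and $n+\ell\le2n-4$. Therefore
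$$L\le(2\tau-1)(n-1)-2\le(n-n')(n+n'-3)-2=f(n)-f(n')-2.$$
In both cases, Lemma~\ref{lift} and the induction hypothesis yield~\eqref{goal}.

We may thus assume that every coloring in which $a$ labels a peaked frame is synchronizing, so that Proposition~\ref{sync} applies to all these colorings. With $j=n-m$, its bound takes the form
\begin{equation}\label{M}
M=(n-1)^2-j(j-1)-m(j-\ell).
\end{equation}
If some peaked frame is not a lasso, then for this frame $j\ge\ell+1\ge2$. So $j(j-1)+m(j-\ell)\ge j+m=n$, and~\eqref{goal} holds.

It remains to consider the case in which all peaked frames are lassos. Fix a lasso with the longest possible tail, and from now on let $\ell$ be its height and $m=n-\ell$. Then
\begin{equation}\label{star}
\text{every peaked frame is a lasso with at most $\ell$ vertices off its cycle.}
\end{equation}
Denote the tail and the cycle $C$ of the fixed lasso by
$$t_\ell\to\dots\to t_1\to c_0,\qquad c_0=c_m\to c_{m-1}\to\dots\to c_1\to c_0.$$
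Label this lasso by $a$ and identify $c_i$ with $-i\in\Z_m$. Then $a^\ell$ sends each vertex with index $i$, whether on the cycle or in the tail, to $\ell-i$. Given a second letter $b$, let $\theta(s)$ be the index of the vertex $c_{s+1}b$, for $0\le s<m$. We obtain
\begin{equation}\label{theta}
\pi(c_{s+1})=\ell-\theta(s),\qquad \Delta=-\sum_{s=0}^{m-1}\bigl(\theta(s)-s\bigr)\quad\text{in }\Z_m.
\end{equation}

\paragraph*{4.4. Lassos with a short cycle.} Suppose that $m\le\ell$. If $\ell\ge3$, then $\ell(\ell-1)\ge2\ell\ge n$, and~\eqref{goal} follows from~\eqref{M}. As there are no loops, the only other possibility is $m=\ell=2$. Here $n=4$ and $M=7$, and we need a reset word of length at most~5.

Call an edge \emph{flat} if the indices of its start and end have the same parity. A flat edge exists because $G$ is primitive. There is no edge $t_2\to c_0$, since inserting it would contradict~\eqref{star}. If no flat edge starts in $C$, there must be an edge $t_1\to c_1$. In that case, insert it into the lasso and exchange the names of $c_0$ and $c_1$; the edges from $C$ to the tail then become flat. So we may assume that a flat edge starts in $C$.

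If flat edges start at only one vertex of $C$, label one of them by $b$. Then $\Delta\ne0$ by~\eqref{theta}, and Proposition~\ref{sync}(c) gives the bound~5.

Otherwise both $c_0\to t_2$ and $c_1\to t_1$ are edges. Take a new coloring with
$$c_0a=t_2,\quad c_1a=t_1a=c_0,\qquad c_0b=c_1,\quad c_1b=t_2b=t_1.$$
Then $t_2a\in\{t_1,c_1\}$. The word $aba$ merges the set $X=\{c_0,c_1,t_1\}$. If $t_1b\ne t_2$, then $Qb\subseteq X$. If $t_1b=t_2$, then $Qba\subseteq X$. So $baba$ or $baaba$ is a reset word.

\paragraph*{4.5. Lassos with a long cycle.} Now suppose that $m>\ell$. We first describe the edges that end in the tail.

\begin{lemma}\label{tail}
\emph{(a)} There is no edge $t_i\to t_j$ with $i<j$.

\emph{(b)} If $c_{s+1}\to t_i$ is an edge, where $0\le s<m$, then $s=0$, or $s=\ell-i$, or else $i=\ell$ and $s\le\ell$.

\emph{(c)} The lasso can be chosen so that there is an edge $c_{p+1}\to t_\ell$ with $0\le p<\ell$.
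\end{lemma}

\begin{proof}
(a) Such an edge closes a cycle $C'$ on $t_i,\dots,t_j$. Insert this edge and the edges of a shortest path from $C$ to $C'$. Let the path go from $c$ to $r$. We obtain a frame with cycle $C'$ in which the successor of $c$ on $C$ has root $r$ and level at least $m$. The vertices off $C'$ with a root other than $r$ are among $t_{j+1},\dots,t_\ell$ and have levels less than $\ell$. So the frame is peaked and has height greater than $\ell$, contrary to~\eqref{star}.

(b) Insert the edge. The vertices off the new cycle form the path $t_\ell,\dots,t_{i+1}$ with root $t_i$ and the path $c_s,\dots,c_1$ with root $c_0$. If both paths are non-empty, then~\eqref{star} forces them to have equal lengths. If the first is empty, then~\eqref{star} gives $s\le\ell$.

(c) Parts (a) and (b) hold for every lasso of height $\ell$. Together with strong connectivity they give an edge $c_{p+1}\to t_\ell$ with $p\le\ell$. Suppose that $p=\ell$. Inserting this edge produces a lasso of the same kind, with the roles of $t_\ell,\dots,t_1$ and $c_\ell,\dots,c_1$ exchanged. Since $t_1$ and $c_1$ are not twins, we may therefore assume that $t_1$ is not a bunch. By~(a), it has an edge to a vertex of $C$ other than $c_0$. Insert this edge and renumber $C$ accordingly. The value of $p$ for our edge into $t_\ell$ changes, and by~(b) it is still at most $\ell$.
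\end{proof}

Fix a lasso and an edge $c_{p+1}\to t_\ell$ as in Lemma~\ref{tail}(c).

\begin{lemma}\label{chordless}
We have $\ell\ge2$, and the cycle $C$ has no chords.
\end{lemma}

\begin{proof}
If $p=0$, then inserting $c_1\to t_\ell$ gives a Hamiltonian cycle $Z$. Inserting a chord of $Z$ into $Z$ gives a lasso, so every chord of $Z$ bypasses at most $\ell$ vertices. If $\ell=1$, then $p=0$, and $G$ would be uniform. Hence $\ell\ge2$.

Suppose that $C$ has a chord $e_1$. Inserting it gives a frame with more than $\ell$ vertices off the cycle, which cannot be peaked. So $c_0$ is neither bypassed by $e_1$ nor the end of $e_1$, and $e_1$ bypasses exactly $\ell$ vertices. Thus $e_1$ is an edge $c_{v+\ell+1}\to c_v$ with $v\ge1$ and $v+\ell+1\le m$.

Now insert both $e_1$ and $c_{p+1}\to t_\ell$. If $v\le p$, the vertices off the cycle form the paths
$$c_{v+\ell},\dots,c_{p+1},t_\ell,\dots,t_1\qquad\text{and}\qquad c_p,\dots,c_{v+1}.$$
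The first has more than $\ell$ vertices and the second fewer, contrary to~\eqref{star}. So $v>p$, and the vertices off the cycle form the paths $c_{v+\ell},\dots,c_{v+1}$ and $c_p,\dots,c_1$. Since $p<\ell$, the frame is peaked, and~\eqref{star} forces $p=0$.

Thus $G$ has the Hamiltonian cycle $Z$. The edge $e_1$ and the edge $e_2$ from $c_1$ to $c_0$ are chords of $Z$. Each bypasses $\ell$ vertices, and their arcs have no common edge. As $G$ is not uniform, some chord $e$ of $Z$ bypasses fewer than $\ell$ vertices.

If the arc of $e$ had no edge in common with the arc of $e_i$ for some $i\in\{1,2\}$, then inserting $e$ and $e_i$ into $Z$ would give a peaked frame that is not a lasso. So the arc of $e$ shares edges with both arcs. Being shorter, it contains neither of them. Hence, after exchanging $e_1$ and $e_2$ if necessary, $e$ leads from a vertex bypassed by $e_1$ to a vertex bypassed by $e_2$.

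Insert all three chords into $Z$. The cycle of the resulting frame uses $e_1$ and $e_2$ and omits $2\ell$ vertices. Fewer than $\ell$ of these vertices have the end of $e_1$ as their root. All the others, including a vertex of level $\ell$, have the end of $e_2$ as their root. So the frame is peaked, contrary to~\eqref{star}.
\end{proof}

Label the lasso by $a$ and the edge $c_{p+1}\to t_\ell$ by $b$, and complete the coloring arbitrarily. Then $\theta(p)=\ell>p$. By Lemma~\ref{chordless}, each vertex $c_{s+1}b$ is either $c_s$ or a tail vertex $t_i$. We claim that $i\ge s$ in the latter case.

Suppose that $i<s$. Then $s\ne p$, and Lemma~\ref{tail}(b) gives $s=\ell-i$, so $2s>\ell$. Insert both $c_{s+1}\to t_i$ and $c_{p+1}\to t_\ell$ into the lasso.
\begin{itemize}
\item If $p<s$, the vertices off the cycle form the paths $c_s,\dots,c_{p+1},t_\ell,\dots,t_{i+1}$ and $c_p,\dots,c_1$, with $2s-p$ and $p$ vertices. The frame is peaked and has $2s>\ell$ vertices off its cycle.
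\item If $p>s$, they form the path $c_p,\dots,c_{s+1}$ with root $t_i$ and the path $c_s,\dots,c_1$ with root $c_0$. Since $0<p-s<\ell-s<s$, the frame is peaked and is not a lasso.
\end{itemize}
Both cases contradict~\eqref{star}, and the claim is proved.

Thus for every $s$ either $\theta(s)=s$ or $s<\theta(s)\le\ell$, and the second alternative holds for $s=p$. Consequently,
$$0<\sum_{s=0}^{m-1}\bigl(\theta(s)-s\bigr)\le\frac{\ell(\ell+1)}2\le\ell^2.$$
As $\ell<m$, the map $\theta$ sends $\{0,\dots,m-1\}$ into itself, and the first inequality shows that it is not a permutation. By~\eqref{theta}, neither is $\pi$. Also $m\ge3$, since $m>\ell\ge2$.

If $m\le\ell^2$, then Proposition~\ref{sync}(b) and~\eqref{M} give
$$\rt(G)\le(n-1)^2-\ell(\ell-1)-2\ell\le(n-1)^2-\ell-m.$$
If $m>\ell^2$, then $\Delta\ne0$ by~\eqref{theta}, and Proposition~\ref{sync}(c) gives
$$\rt(G)\le(n-1)^2-\ell(\ell-1)-\frac{m\ell}2\le(n-1)^2-\ell-m.$$
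Since $\ell+m=n$, this is~\eqref{goal}. The proof of Theorem~\ref{main} is complete.\qed

\section{Discussion and an open question}

\paragraph*{5.1. The choice of the alphabet.} In~\cite{AGV}, digraphs have no parallel edges, and a coloring gives each edge a non-empty set of letters. Every coloring, in our sense, of an out-regular digraph with support $D$ is a coloring of $D$ in that sense, and all colorings of $D$ arise in this way. So Theorem~\ref{main} proves \cite[Conjecture~2]{AGV}, including its uniqueness assertion, and confirms the suggestion about $D_n$ made there.

If arbitrarily many letters may be used, the inequality $\rt\le n^2-3n+3$ reduces to finding a vertex reached from all vertices by walks of one length not exceeding this bound. Such a vertex exists by a result of Brualdi and Liu on generalized exponents~\cite{BL90}. Theorem~\ref{main} shows that the bound holds for every admissible alphabet, including the smallest one, even if the number of letters on each edge is prescribed.

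\paragraph*{5.2. The next value of the reset threshold.} Our argument depends on the freedom to recolor. It does not settle the \v{C}ern\'y conjecture or its refinement \cite[Conjecture~1]{AGV}, which concern a fixed coloring.

For digraphs, Theorem~\ref{main} determines the two largest reset thresholds, but we have not determined the third. For odd $n>3$, consider the $n$-cycle with one chord that bypasses two vertices. It has exponent $n^2-3n+4$~\cite{DM64}. By \cite[Proposition~2]{AGV} and Proposition~\ref{uniform}, every out-regular digraph with this support has reset threshold $n^2-4n+5$. The known gaps in the set of exponents suggest the following question: can the bound $n^2-3n+1$ in Theorem~\ref{main}(c) be replaced by $n^2-4n+5$?

\begin{thebibliography}{99}
\bibitem{AGW}
\textsl{R.\,L.\,Adler, L.\,W.\,Goodwyn, B.\,Weiss}, Equivalence of topological Markov shifts, Israel J. Math., 27 (1977), 49--63.

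\bibitem{AGV}
\textsl{D.\,S.\,Ananichev, V.\,V.\,Gusev, M.\,V.\,Volkov}, Primitive digraphs with large exponents and slowly synchronizing automata, J. Math. Sci., 192 (2013), 263--278; arXiv:1302.5793.

\bibitem{BBP}
\textsl{M.-P.\,B\'eal, M.\,V.\,Berlinkov, D.\,Perrin}, A quadratic upper bound on the size of a synchronizing word in one-cluster automata, Int. J. Found. Comput. Sci., 22 (2011), 277--288.

\bibitem{BL90}
\textsl{R.\,A.\,Brualdi, B.\,Liu}, Generalized exponents of primitive directed graphs, J. Graph Theory, 14 (1990), 483--499.

\bibitem{CD13}
\textsl{A.\,Carpi, F.\,D'Alessandro}, Independent sets of words and the synchronization problem, Adv. Appl. Math., 50 (2013), 339--355.

\bibitem{Ce64}
\textsl{J.\,\v{C}ern\'y}, Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi, Mat.-Fyz. \v{C}asopis Slovensk. Akad. Vied, 14 (1964), 208--216 (in Slovak).

\bibitem{CKK}
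\textsl{K.\,Culik II, J.\,Karhum\"aki, J.\,Kari}, A note on synchronized automata and road coloring problem, Int. J. Found. Comput. Sci., 13 (2002), 459--471.

\bibitem{Du98}
\textsl{L.\,Dubuc}, Sur les automates circulaires et la conjecture de \v{C}ern\'y, RAIRO Inform. Th\'eor. Appl., 32 (1998), 21--34 (in French).

\bibitem{DM64}
\textsl{A.\,L.\,Dulmage, N.\,S.\,Mendelsohn}, Gaps in the exponent set of primitive matrices, Illinois J. Math., 8 (1964), 642--656.

\bibitem{Ep90}
\textsl{D.\,Eppstein}, Reset sequences for monotonic automata, SIAM J. Comput., 19 (1990), 500--510.

\bibitem{Ka03}
\textsl{J.\,Kari}, Synchronizing finite automata on Eulerian digraphs, Theor. Comput. Sci., 295 (2003), 223--232.

\bibitem{OB81}
\textsl{G.\,L.\,O'Brien}, The road-colouring problem, Israel J. Math., 39 (1981), 145--154.

\bibitem{Sh19}
\textsl{Y.\,Shitov}, An improvement to a recent upper bound for synchronizing words of finite automata, J. Autom. Lang. Comb., 24 (2019), 367--373.

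\bibitem{St11}
\textsl{B.\,Steinberg}, The \v{C}ern\'y conjecture for one-cluster automata with prime length cycle, Theor. Comput. Sci., 412 (2011), 5487--5491.

\bibitem{Sz26}
\textsl{M.\,Szyku\l{}a}, Synchronizing automata: open problems, EPTCS, 451 (2026), 33--47; arXiv:2608.24245.

\bibitem{Tr09}
\textsl{A.\,N.\,Trahtman}, The road coloring problem, Israel J. Math., 172 (2009), 51--60.

\bibitem{Zh26}
\textsl{Y.\,Zhu}, The \v{C}ern\'y conjecture for one-cluster automata via annular spectral descent, arXiv:2607.19675 (2026).
\end{thebibliography}
\end{document}
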